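# Kohn–Rossi cohomology in higher codimension: A sharp extension of Yau's solution of the complex Plateau problem

Claude

*Autonomous unpublished manuscript*

This paper determines the codimensions in which the complex Plateau problem can be solved by the vanishing of Kohn–Rossi cohomology with tensor coefficients. Throughout, $X\subset\mathbf C^N$ is a smooth, compact, connected, strongly pseudoconvex CR manifold of dimension $2n-1\ge5$, and $c=N-n\ge1$. By [Ha-La1], $X$ bounds a unique variety $V$. If $X$ lies in the boundary of a bounded strictly pseudoconvex domain $D$, then $V$ is regular along $X$ and has finitely many singular points [Lu-Ya1], [Ha-La2]. The problem is to decide from the CR structure of $X$ whether $V$ is smooth.

For $N=n+1$, Yau [Ya] proved that $V$ is smooth exactly when $H^{p,q}_{KR}(X)=0$ for all $p$ and $1\le q\le n-2$. His proof computes these groups by Tjurina numbers, and there is a similar computation for complete intersections [Gr]. In higher codimension $V$ may have rigid or nonnormal singularities, and this method does not apply; see [Du]. Later work turned to other invariants [Lu-Ya2], [Du-Ya], [Du-Ga-Ya]. It led to de Fernex's criterion [dF] for smoothness of the normalization of $V$, in terms of products of holomorphic 1-forms, when $X$ is Calabi–Yau.

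We show that a vanishing criterion holds for all $N\le 2n-2$ if exterior forms are replaced by symmetric ones. Nothing is assumed about the canonical bundle or the type of the singularities. Let $\Omega$ be the dual of $\mathbf CTX/T^{0,1}X$. A *tensor bundle* $E$ is one obtained from $\Omega$ by duals, tensor products, and symmetric and exterior powers. It has a tangential Cauchy–Riemann complex [Ko-Ro], [Ta], whose cohomology we denote by $H^q(X,E)$. Thus $H^{p,q}_{KR}(X)=H^q(X,\Lambda^p\Omega)$. We begin with the limit of any such criterion.

*Example.* Regard $\mathbf C^n$ and $\mathbf C^{2n-1}$ as the spaces of polynomials in one variable of degree at most $n-1$ and $2n-2$, and put
$$F:\mathbf C^n\longrightarrow\mathbf C^{2n-1},\qquad F(a)=a^2 .$$
Then $F(a)=F(b)$ only for $a=\pm b$, and $dF_a(h)=2ah$ is injective for $a\ne0$. So the image is a cone with an isolated singularity, and its normalization is $\mathbf C^n/\{\pm1\}$. Let $X$ be its intersection with the unit sphere. On a punctured neighborhood of the vertex, the cohomology of a tensor bundle is the invariant part of the cohomology of a trivial bundle on a punctured ball in $\mathbf C^n$. By Lemma 1 below, $H^q(X,E)=0$ for every tensor bundle $E$ and $1\le q\le n-2$. Nevertheless $V$ is singular.

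The range of $N$ in our main theorem is therefore optimal for every $n$.

THEOREM 1. *Suppose that $X$ lies in the boundary of a bounded strictly pseudoconvex domain $D\subset\mathbf C^N$, where $N\le2n-2$. Fix an integer $p>n/2$. The following are equivalent.*

(a) *$V$ is a complex submanifold of $D$.*

(b) *$H^q(X,S^p\Omega)=0$ for $1\le q\le n-2$.*

(c) *$H^q(X,S^k\Omega)=0$ for $0\le k\le N-n$ and $1\le q\le n-2$.*

*Moreover,*
$$\sum_{q=1}^{n-2}\binom{n-2}{q}\dim H^q(X,S^p\Omega)\ \ge\ \Big(\frac pn-\frac12\Big)\binom{n+p-1}{p}\sum_{y\in V}(\operatorname{mult}_yV-1).\tag{1}$$
*If no domain $D$ is assumed to exist, each of* (b) *and* (c) *is equivalent to $V$ being an immersed complex manifold with boundary $X$.*

For $N=n+1$, condition (c) says that $H^{0,q}_{KR}(X)=H^{1,q}_{KR}(X)=0$, and we recover Yau's criterion. Inequality (1) bounds both the number of singular points and their multiplicities by invariants of the boundary. The last assertion covers the self-intersections seen in the example of [Lu-Ya1]: for $N\le2n-2$, crossings of smooth sheets are the only singularities that these groups miss.

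We do not know whether the classical groups $H^{p,q}_{KR}$ suffice throughout the range $N\le2n-2$. For circular boundaries we can show that they suffice in a smaller range, which is still linear in $n$.

THEOREM 2. *Suppose that $X$ lies in the boundary of a bounded strictly pseudoconvex domain in $\mathbf C^N$ and is invariant under the rotations $z\mapsto e^{i\theta}z$. If $n\ge60(N-n)$, then $V$ is smooth if and only if $H^{p,q}_{KR}(X)=0$ for all $p$ and $1\le q\le n-2$.*

The proof of Theorem 1 compares two facts about symmetric differentials near a singular point. When $N\le2n-2$ they are all bounded. But under (b) they form a free module over a Noether normalization, and the determinant of a basis is a negative power of the discriminant.

*Reduction to the singular points.* By [Ha-La2, Theorem 10.4′], $X$ is the smooth boundary of a normal Stein space $W$, and the inclusion of $X$ extends to a holomorphic map $F:W\to\mathbf C^N$ with $F(\overline W)=\overline V$. The set $\Sigma$ of points at which $W$ is singular or $F$ is not an immersion is finite. To say that $V$ is an immersed manifold means that $\Sigma$ is empty.

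If $X\subset\partial D$, then $W$ is the normalization of $V$. Two local branches of $V$ would meet in dimension at least $2n-N$, whereas the singularities of $V$ are isolated. Hence, for $N\le 2n-2$, the map $F$ is injective and $F(\Sigma)$ is the singular set of $V$.

Tensor bundles extend to $W\setminus\Sigma$. We write $\Omega$, $T$ and $K=\Lambda^n\Omega$ for the cotangent, tangent and canonical bundles there. For $x\in\Sigma$, let $(R,\mathfrak m)$ be the local ring of $W$ at $x$. Let $M_x(E)$ be the module of germs of holomorphic sections of $E$ on punctured neighborhoods of $x$. Since $W$ is normal, it is a finitely generated reflexive $R$-module. Its local cohomology $H^j_{\mathfrak m}$ vanishes for $j\le1$ and has finite dimension for $j\le n-1$.

LEMMA 1. *For every tensor bundle $E$ and $1\le q\le n-2$,*
$$\dim H^q(X,E)=\sum_{x\in\Sigma}\dim H^{q+1}_{\mathfrak m}(M_x(E)).$$

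*Proof.* For $E=\Lambda^p\Omega$ this is [Ya, Theorem B]. The proof does not depend on the bundle, and we recall it. Let $Y\to W$ be a resolution which is biholomorphic over $W_{\rm reg}$, with exceptional set $Y_0$. Then $E$ is defined on $Y$. The theory of Kohn and Rossi for bundle-valued forms on a strongly pseudoconvex manifold ([Ko-Ro]; see also [Fo-Ko, Chapter V]) gives, for $1\le q\le n-2$, an exact sequence
$$H^q_c(Y,E)\to H^q(Y,E)\to H^q(X,E)\to H^{q+1}_c(Y,E)\to H^{q+1}(Y,E)$$
of finite-dimensional spaces. The natural map $H^j_{Y_0}(Y,E)\to H^j_c(Y,E)$ is an isomorphism for $j\le n-1$ [Ka]. Comparison with the exact sequence for cohomology with supports in $Y_0$ gives
$$\dim H^q(X,E)=\dim H^q(W_{\rm reg},E).$$
Since $W$ is Stein, the last group is the sum, over the singular points, of the local cohomology groups in degree $q+1$ of the reflexive extension of $E$. In degrees below $n$ these agree with the algebraic local cohomology of the stalks, by local duality [Ba-St]. Smooth points of $W$ contribute nothing. ∎

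We now fix $x\in\Sigma$, translate so that $F(x)=0$, and replace $W$ by a small neighborhood of $x$ in which $F^{-1}(0)=\{x\}$. We write $M(E)$ for $M_x(E)$. An element of $M(E)$ is *bounded* if its norm in the metric induced by $F$ is bounded near $x$.

*Symmetric differentials are bounded.* The hypothesis on $N$ enters through a dimension count.

LEMMA 2. *If $N\le2n-2$, every element of $M(S^p\Omega)$ is bounded.*

*Proof.* Take finitely many generators of the coherent sheaf of relations $\sum a_i\,dF_i=0$. The corresponding equations $\sum a_i(w)v_i=0$ define an analytic subset of $W\times\mathbf C^N$. Over $W\setminus\{x\}$ this subset is the image of $T$ under $dF$. Let $Z$ be the closure of that image. It is analytic of pure dimension $2n$.

The fiber of $Z$ over $x$ lies in $\mathbf C^N$, so it has codimension at least $2n-N\ge2$ in $Z$. An element $\sigma\in M(S^p\Omega)$ is a holomorphic function on the complement of this fiber. It therefore extends to the normalization of $Z$, and is bounded where $w$ is near $x$ and $|v|\le1$. By homogeneity, $|\sigma(\xi)|\le C|dF(\xi)|^p$ for all tangent vectors $\xi$ near $x$. ∎

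Next we compare the metric induced by $F$ with a generic projection.

LEMMA 3. *For a general linear map $\pi:\mathbf C^N\to\mathbf C^n$, the germ $\varphi=\pi\circ F$ is finite, of degree $e\ge2$. If $F$ is injective, then $e$ is the multiplicity of its image at $0$. There are a line $L$ through $0\in\mathbf C^n$ and a constant $C$ such that*
$$|dF(\xi)|\le C|d\varphi(\xi)|\tag{2}$$
*for all tangent vectors $\xi$ at points of $\varphi^{-1}(L\setminus\{0\})$ near $x$.*

*Proof.* Let $\Gamma$ be the closure of the graph of the meromorphic map
$$w\longmapsto\big([F(w)],\,dF(T_w)\big)\in\mathbf P^{N-1}\times\operatorname{Gr}(n,N).$$
Its fiber $\Gamma_0$ over $x$ is projective, of dimension at most $n-1$. The image of $\Gamma_0$ in $\mathbf P^{N-1}$ is the projectivized tangent cone of $F(W)$. For general $\pi$ this image misses $\mathbf P(\ker\pi)$. This gives finiteness and the assertion about multiplicity. If $e$ were $1$, then $\varphi$ would be biholomorphic, contrary to $x\in\Sigma$.

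For general $\pi$, the set $\Gamma_1=\{(\ell,\tau)\in\Gamma_0:\tau\cap\ker\pi\ne0\}$ contains no irreducible component of $\Gamma_0$. Hence $\dim\Gamma_1\le n-2$, and we can choose $L\in\mathbf P^{n-1}$ different from $\pi(\ell)$ for every $(\ell,\tau)\in\Gamma_1$. Every limit of the planes $dF(T_w)$, as $w\to x$ in $\varphi^{-1}(L)$, is then transverse to $\ker\pi$. Compactness gives (2). ∎

*The discriminant estimate.* The following is the main step. It holds for every $N$.

PROPOSITION. *Let $E=S^p\Omega$ with $p>n/2$, or let $E=K$ and $p=n$. Let $r$ be the rank of $E$. If every element of $M=M(E)$ is bounded, then*
$$\sum_{q=1}^{n-2}\binom{n-2}{q}\dim H^{q+1}_{\mathfrak m}(M)\ \ge\ r\Big(\frac pn-\frac12\Big)(e-1)>0 .$$

*Proof.* Represent $\varphi$ by a finite map onto a small ball $B$, with $\varphi^{-1}(0)=\{x\}$. Put $A=\mathcal O_{\mathbf C^n,0}$. Then $M$ is a finitely generated $A$-module, and its local cohomology may be computed over $A$. On $B\setminus\{0\}$ it defines the vector bundle $\varphi_*E$, of rank $s=er$. Since $A$ is factorial, $(\Lambda^sM)^{**}$ is free of rank one. Let $\mu$ be a generator.

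Let $\delta\in A$ define the push-forward by $\varphi$ of the ramification divisor, and let $\Delta=\{\delta=0\}$. Near a general point of a component of $\Delta$ there are coordinates $(u,y')$ over which $\varphi$ is a disjoint union of maps
$$(t,y')\longmapsto(u,y')=(t^k,y').\tag{3}$$
The order of $\delta$ along that component is $\sum(k-1)$, summed over these maps.

*Step 1.* We have
$$\operatorname{mult}_0\delta\ge e-1.\tag{4}$$
Indeed, $W$ is irreducible at $x$, so the monodromy of $\varphi$ is transitive on the $e$ sheets. By the Zariski–van Kampen theorem, the local fundamental group of the complement of $\Delta$ is generated by meridians in a general line passing near $0$, one for each intersection with $\Delta$. By (3), each meridian acts as a product of $\sum(k-1)$ transpositions. Altogether $\operatorname{mult}_0\delta$ transpositions occur, and transitivity requires at least $e-1$.

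*Step 2.* Away from the ramification locus, $d\varphi_1,\dots,d\varphi_n$ induce a frame of $E$. Thus, for $y\notin\Delta$, the fiber of $\varphi_*E$ at $y$ is identified with $(\mathbf C^r)^e$, up to the order of the summands. Its top exterior power is identified with $\mathbf C$ up to sign. So a section $\alpha$ of $\Lambda^s\varphi_*E$ has a well-defined square $Q(\alpha)$, a holomorphic function on $B\setminus\Delta$. We claim that
$$Q(\mu)=(\text{unit})\cdot\delta^{\,r-2rp/n}.\tag{5}$$
Here $rp/n$ is the integer for which $\det E=K^{rp/n}$.

Work in the coordinates (3). Replacing the coframe $d\varphi$ by $(du,dy')$ multiplies $Q$ by a unit. On a component of degree $k$, let $\varepsilon_1,\dots,\varepsilon_r$ be the frame of $E$ induced by $(dt,dy')$. Its determinant with respect to the frame induced by $(du,dy')$ is $(kt^{k-1})^{-rp/n}$. The sections $t^i\varepsilon_j$ with $0\le i<k$, taken over all components, form a frame of $\varphi_*E$. If $t_1,\dots,t_k$ are the $k$-th roots of $u$, the block belonging to our component has determinant
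$$\pm\prod_{a<b}(t_a-t_b)^r\ \prod_a\big(kt_a^{k-1}\big)^{-rp/n}.$$
Its square is a nonzero constant times $u^{(k-1)(r-2rp/n)}$. Hence $Q(\mu)\,\delta^{2rp/n-r}$ is holomorphic and nowhere zero outside an analytic set of codimension at least two. This proves (5).

*Step 3.* Let $L$ be the line of Lemma 3, and let $\mathcal O_L$ be its local ring at $0$. By (2), $L$ meets $\Delta$ only at $0$, after shrinking $B$. Choose $\sigma_1,\dots,\sigma_s\in M$ whose images form a basis of $M\otimes_A\mathcal O_L$ modulo torsion. Write
$$\sigma_1\wedge\dots\wedge\sigma_s=a\mu,\qquad a\in A,\qquad \nu=\operatorname{ord}_0(a|_L).$$
The $\sigma_i$ are bounded. By (2), their coefficients in the frame induced by $d\varphi$ are bounded over $L\setminus\{0\}$. Therefore $a^2Q(\mu)$ is bounded on $L\setminus\{0\}$ near $0$. From (5) and (4),
$$\nu\ \ge\ r\Big(\frac pn-\frac12\Big)\operatorname{ord}_0(\delta|_L)\ \ge\ r\Big(\frac pn-\frac12\Big)(e-1).\tag{6}$$

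*Step 4.* It remains to bound $\nu$ from above. Let $G_\bullet$ be a finite free resolution of $M$ over $A$. On $B\setminus\{0\}$, the line bundle $\bigotimes_i(\det G_i)^{(-1)^i}$ is canonically $\Lambda^s\varphi_*E$, compatibly with restriction to $L$. A generator of it corresponds to a unit multiple of $\mu$.

Let $z$ be a coordinate on $L$. The complex $G_\bullet\otimes\mathcal O_L$ is a direct sum of a free module of rank $s$ in degree $0$ and of complexes $\mathcal O_L\xrightarrow{z^b}\mathcal O_L$ in degrees $i+1,i$. Such a summand contributes $(-1)^ib$ to $\nu$. Consequently
$$\nu=\sum_{i\ge0}(-1)^i\dim H^0_{\mathfrak m}\big(\operatorname{Tor}^A_i(M,\mathcal O_L)\big).$$

Let $\mathcal K$ be the Koszul complex of $M$ on the $n-1$ linear forms defining $L$, placed in cohomological degrees $-(n-1),\dots,0$. Its cohomology modules are these Tor modules, which have finite length for $i>0$. Hence the hypercohomology group $\mathbf H^{-i}_{\mathfrak m}(\mathcal K)$ equals $H^0_{\mathfrak m}(\operatorname{Tor}_i)$ for $i\ge0$. There is also a spectral sequence
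$$E_1^{-k,j}=H^j_{\mathfrak m}(M)^{\oplus\binom{n-1}{k}}\ \Longrightarrow\ \mathbf H^{j-k}_{\mathfrak m}(\mathcal K).$$
The terms of total degree at most $0$ have $j\le n-1$, so they are finite-dimensional. Consider the sum of their dimensions with signs $(-1)^{j-k}$. From one page to the next it decreases by the rank of the differential from total degree $0$ to total degree $1$. Its final value is $\nu$. Thus
$$\nu\le\sum_{j=2}^{n-1}\dim H^j_{\mathfrak m}(M)\sum_{k=j}^{n-1}(-1)^{k-j}\binom{n-1}{k}=\sum_{j=2}^{n-1}\binom{n-2}{j-1}\dim H^j_{\mathfrak m}(M).$$
Together with (6), this proves the Proposition. ∎

*Proof of Theorem 1.* If $\Sigma$ is empty, then (b) and (c) hold by Lemma 1.

By Lemma 2, the Proposition applies to $S^p\Omega$ at every $x\in\Sigma$. Sum over $\Sigma$ and use Lemma 1. This shows that (b) forces $\Sigma$ to be empty. When $X\subset\partial D$, the map $F$ is injective and $e=\operatorname{mult}_{F(x)}V$, so it also gives (1).

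Now assume (c), and suppose that $x\in\Sigma$. By Lemma 1, the modules $M(S^k\Omega)$, $0\le k\le c$, are maximal Cohen–Macaulay. In particular $R$ is Cohen–Macaulay, with canonical module $M(K)$. The canonical duals
$$\operatorname{Hom}_R\big(M(S^k\Omega),M(K)\big)=M(S^kT\otimes K)$$
are maximal Cohen–Macaulay as well. We work on $U=\operatorname{Spec}R\setminus\{\mathfrak m\}$. Since $c\le n-2$, we have
$$H^q(U,S^kT\otimes K)=0\qquad(0\le k\le c,\ \ 1\le q\le c).\tag{7}$$

Let $\mathcal N$ be the normal bundle of $F$, which has rank $c$. The sequence $0\to T\to\mathbf C^N\otimes\mathcal O_U\to\mathcal N\to0$ gives exact complexes
$$0\to S^kT\to S^k\mathbf C^N\otimes\mathcal O_U\to S^{k-1}\mathbf C^N\otimes\mathcal N\to\dots\to\Lambda^k\mathcal N\to0 .$$
Tensoring with $K$ gives spectral sequences
$$E_1^{j,q}=S^{k-j}\mathbf C^N\otimes H^q(U,\Lambda^j\mathcal N\otimes K)\ \Longrightarrow\ H^{j+q}(U,S^kT\otimes K).$$
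We prove by induction on $k\le c$ that $H^q(U,\Lambda^k\mathcal N\otimes K)=0$ for $1\le q\le c-k$, and that for $k\ge1$ exterior multiplication
$$\mathbf C^N\otimes H^0(U,\Lambda^{k-1}\mathcal N\otimes K)\longrightarrow H^0(U,\Lambda^k\mathcal N\otimes K)\tag{8}$$
is surjective. The case $k=0$ is part of (7). Let $k\ge1$ and $0\le q\le c-k$. No differential leaves the position $(k,q)$, and $E_\infty^{k,q}=0$ by (7). The differentials entering it come from the positions $(k-i,q+i-1)$ with $i\ge1$. By induction these terms vanish unless $q=0$ and $i=1$. Both assertions follow.

Under the isomorphism $\Lambda^c\mathcal N\cong K$, the standard basis of $\Lambda^c\mathbf C^N$ maps, up to sign, to the forms $dF_I=dF_{i_1}\wedge\dots\wedge dF_{i_n}$. Let $\eta_1,\dots,\eta_l$ generate $M(K)$. Composing the surjections (8), we find that the products $dF_I\,\eta_j$ generate $M(K^2)$. Applied to the elements $\eta_i^2$, this gives
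$$\max_i|\eta_i|^2\le C\,\max_I|dF_I|\ \max_j|\eta_j|$$
near $x$. So every element of $M(K)$ is bounded. The Proposition with $E=K$ now contradicts the fact that $M(K)$ is maximal Cohen–Macaulay. Hence $\Sigma$ is empty. ∎

*Proof of Theorem 2.* If $V$ is smooth, the groups vanish by Lemma 1. Suppose conversely that they vanish and that $V$ is singular. By uniqueness, $V$ is invariant under rotations. Its singular set is finite, so it consists of the origin. The germ of $V$ there is the cone over a connected manifold $V_0\subset\mathbf P^{N-1}$ of dimension $m=n-1$, codimension $c$ and degree $e\ge2$. Let $H$ be the hyperplane class. Define a bundle $P$ of rank $n$ on $V_0$ by
$$0\to\mathcal N_{V_0}^*(1)\to\mathcal O^N\to P\to0.\tag{9}$$
Its pull-back to the punctured cone is $\Omega$. By Lemma 1, $H^q(V_0,(\Lambda^iP)(k))=0$ for all $i,k$ and $0<q<m$.

Let $\psi:V_0\to\mathbf P^m$ be a finite linear projection. Its ramification divisor is the divisor of a section of $\det P=K_{V_0}(n)$. This divisor is nonzero because $e\ge2$. So
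$$\rho=c_1(P)\,H^{m-1}/e>0 .$$
By Horrocks' criterion [Ho], $\psi_*\Lambda^iP$ is a sum of $e\binom ni$ line bundles $\mathcal O(a)$. We claim that $|a|\le\rho$ for each of them. A summand gives a nonzero map $\mathcal O_{V_0}(a)\to\Lambda^iP$. Since $P$ is globally generated, exterior multiplication by a suitable section of $\Lambda^{n-i}P$ gives a nonzero map $\mathcal O_{V_0}(a)\to\det P$. Thus $a\le\rho$. Duality for $\psi$ gives $(\psi_*\Lambda^iP)^*=\psi_*\Lambda^{n-i}P$, so also $a\ge-\rho$.

Put $s_j=c_j(P)H^{m-j}/e$, and consider the virtual bundle
$$\xi_j=\sum_{i=0}^j(-1)^{j-i}\binom{n-i}{j-i}[\Lambda^iP].$$
If $x_1,\dots,x_n$ are the Chern roots of $P$, then $\operatorname{ch}\xi_j$ is the $j$-th elementary symmetric function of the $\exp(x_a)-1$. Its lowest term is $c_j(P)$. By Grothendieck–Riemann–Roch, $\operatorname{ch}_j(\psi_*\xi_j)=\psi_*c_j(P)$. The bound on the summands therefore gives
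$$|s_j|\le\sum_{i=0}^j\binom{n-i}{j-i}\binom ni\frac{\rho^j}{j!}=\binom nj\frac{(2\rho)^j}{j!}.\tag{10}$$

Let $J=\lfloor(m-c)/2\rfloor$, so that $J\ge c$. By Barth's theorem [Ba], $H^{2j}(V_0,\mathbf Q)=\mathbf QH^j$ for $j\le J$. Hence $c_j(P)=s_jH^j$ for $j\le J$, and $c_i(\mathcal N_{V_0}^*(1))=b_iH^i$ for some numbers $b_i$. From (9),
$$\Big(\sum_{i\le c}b_it^i\Big)\Big(\sum_{j\le J}s_jt^j\Big)\equiv1\pmod{t^{J+1}}.$$
Write the first factor as $\prod_{a=1}^c(1-\lambda_at)$. Since $\sum\lambda_a=\rho$, a number $\lambda$ of largest modulus among the $\lambda_a$ satisfies $|\lambda|\ge\rho/c$. Also $|b_i\lambda^{-i}|\le\binom ci$. The product vanishes at $t=1/\lambda$, so its terms of degree greater than $J$ add up to $-1$ there. With (10), this gives
$$1\le2^c\sum_{J-c<j\le J}\binom nj\frac{(2c)^j}{j!}.$$
Each $j$ in this sum satisfies $j\ge(n-3c)/2\ge28c$. Hence $\binom nj\le2^n\le8^c4^j$. Since $j!\ge(j/3)^j$, each term is at most
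$$8^c(24c/j)^j\le8^c(6/7)^{28c}\le8^{-c}.$$
We obtain $1\le c\,4^{-c}$, a contradiction. ∎

*Acknowledgement.* The passage from boundary cohomology to local cohomology is Yau's [Ya]. Lemma 2 is a local counterpart of Schneider's vanishing theorem for twisted symmetric differentials [Sc]. Its proof follows the tangent map approach of Bogomolov and De Oliveira [Bo-DO], and a similar dimension count for hypersurface singularities appears in [Br-Ca]. The computation (5) is a form of Dedekind's relation between the different and the discriminant. For $n=3$ the Example is the cone over the classical projected Veronese surface, and the use of polynomial multiplication to embed projective spaces goes back to Hopf.
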